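\documentclass[preprint,12pt,3p]{elsarticle}
\usepackage{amsmath,amssymb,slashed,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\e}{\mathrm{e}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\begin{frontmatter}

\title{Counterterm-free worldline treatment of Yukawa, axial\\
and all other bilinear couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a single worldline path integral for the real and imaginary parts of the
one-loop effective action of a Dirac multiplet with arbitrary local bilinear couplings.
These include non-abelian scalar, pseudoscalar, vector, axialvector and tensor fields,
gravity, and operators with any number of derivatives. The existing unified representation
covers four abelian couplings in flat space, and requires three counterterms, a path
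ordering of the spin variables and an operator that switches the fermionic boundary
conditions. None of these is needed here.

The action is the Weyl symbol of a Grassmann-odd version of the Dirac operator, evaluated on
worldline superfields. We prove to all orders in the backgrounds that it reproduces the
Feynman diagrams of the 't~Hooft--Veltman scheme, finite parts included. We obtain closed
master formulas for any number of legs, for both the loop and the open fermion line, which
contain no ambiguous products of distributions. We also answer two questions left open in the
earlier formulation: its time-sliced and naive versions agree to all orders, and the
dimension-independence of its time-sliced Lagrangian has a simple algebraic origin.

As checks we compute self energies, a gravitational heat-kernel coefficient and the anomalous
triangle, the last without any fermionic zero mode.
\end{abstract}

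\end{frontmatter}

\tableofcontents

\section{Introduction}

In the worldline formalism, field theory amplitudes are computed from path integrals for
relativistic particles. The method goes back to Feynman \cite{feynman} and owes its present
form to Bern and Kosower \cite{bk} and Strassler \cite{strassler}; see \cite{review} for a
review. Its main products are master formulas, which hold for any number of legs and, in the
abelian case, combine all their orderings in one integrand.

Chiral couplings have been harder to treat in this way than vector couplings. The object of
interest is the euclidean effective action\footnote{We use Hermitian matrices with
$\{\gamma^\mu,\gamma^\nu\}=2\delta^{\mu\nu}$, $\gamma_5=\gamma^1\gamma^2\gamma^3\gamma^4$,
$\varepsilon_{1234}=1$ and $\hat p=-i\partial$. The matrices of \cite{bcems} are
$i\gamma^\mu$.}
\begin{equation}
\Gamma=\ln\mathrm{Det}\,\mathcal O,\qquad \mathcal O=m+i\slashed{p}+\Omega ,
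\label{defO}
\end{equation}
the basic example being
\begin{equation}
\Omega=\phi+i\gamma_5\phi_5+i\slashed{A}+i\gamma_5\slashed{A}_5 .
\label{four}
\end{equation}
Path integrals for \eqref{four} were found by Mondrag\'on, Nellen, Schmidt and Schubert
\cite{mnss}. D'Hoker and Gagn\'e \cite{dg} included matrix-valued and tensor fields. In these
works the real and imaginary parts of $\Gamma$ are represented separately. In \cite{dg} the
imaginary part needs an operator insertion and an extra parameter integral.

A common representation of both parts was obtained for the vector--axialvector case in
\cite{ms,dms}. Bastianelli, Corradini, Edwards, McKeon and Schubert \cite{bcems} extended it to
all four abelian couplings \eqref{four}, and theirs is the most general representation of this
kind known to us. Their Lagrangian has Grassmann-odd terms, so it must be path ordered, and
translation invariance on the loop cannot be used in the usual way. It contains an operator
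$\hat\gamma_5$ that changes the boundary conditions of the worldline fermions. It also requires
three counterterms, computed in Time Slicing. Master formulas, non-abelian fields and open lines
were left for future work.

In the present paper $\Omega$ is \emph{any} differential operator of finite order, with
coefficients that are arbitrary matrices in spin and internal space. We obtain three results,
each to all orders in the backgrounds.
\begin{enumerate}
\item The whole of $\Gamma$ is given by one path integral, eq.~\eqref{main}, with antiperiodic
fermions, a Grassmann-even action and no worldline counterterm. Only internal matrices have to be
ordered. For abelian backgrounds there is no ordering, and translation invariance and
integration by parts hold as in QED.
\item The $N$-point amplitudes are given by the master formulas \eqref{ordered} and
\eqref{master} for the loop, and \eqref{line} for the open line.
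\item For the Lagrangian of \cite{bcems}, eq.~\eqref{Vgen} gives the counterterm for a general
rule for products of distributions. It shows that the agreement between Time Slicing and the
naive rule of \cite{dms}, observed in \cite{bcems} at low order, is exact.
\end{enumerate}

Several ingredients are known. The extra worldline fermion is that of the massive spinning
particle \cite{spinning}, and was used for Yukawa couplings in \cite{mnss,dg}. The three-form
description of an axialvector is familiar from sigma models with torsion \cite{pw}.
Supersymmetric path ordering is due to Andreev and Tseytlin \cite{at}, the odd proper time for
propagators appears in \cite{fg}, and phase-space superfields were used for BRST quantisation in
\cite{bbd}. Weyl symbols have been applied to derivative couplings in
\cite{bjm,bonezzi,bonora}, and phase-space worldline rules are developed in \cite{kim}. For the
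purely gravitational $N=1$ sigma model, counterterms are known to vanish in worldline
dimensional regularisation \cite{bcz} and, with curved fermion indices, in mode regularisation
\cite{bf}. What we add is the representation of the full chiral determinant for general
$\Omega$, the proof that it needs no counterterm whatever the couplings, and the master formulas.

Section~\ref{sec:pt} writes $\Gamma$ in terms of the square of an odd operator.
Section~\ref{sec:wl} defines the path integral and proves that it computes the heat trace of this
square. Section~\ref{sec:amp} contains the master formulas, which are tested on parity-even and
parity-odd amplitudes in Sections~\ref{sec:even} and \ref{sec:odd}. We conclude in
Section~\ref{sec:conc}. The third result is derived in the Appendix.

\section{Proper-time representation with an odd operator}
\label{sec:pt}

Introduce $D+1$ Clifford generators $\hat\Psi^M$, $M=(\mu,*)$, with
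$\{\hat\Psi^M,\hat\Psi^N\}=2\delta^{MN}$, and set
\begin{equation}
\jmath(\gamma^\mu)=-i\hat\Psi^\mu\hat\Psi^* .
\end{equation}
Since $\jmath(\gamma^\mu)\jmath(\gamma^\nu)=\hat\Psi^\mu\hat\Psi^\nu$, this embeds the Dirac
algebra as the even part of the larger one. In even dimensions, and in dimensional
regularisation, the Dirac trace is $d=\tr 1$ times the coefficient of the identity in the basis
of antisymmetrised products. We define the trace on the larger algebra by the same rule. It is
cyclic and is preserved by $\jmath$.

Split $\Omega=\Omega_{\rm e}+\Omega_{\rm o}$ into terms with even and odd numbers of gamma
matrices, writing $\gamma_5$ out as a product of four. Define
\begin{equation}
Q=\jmath(\mathcal O)\hat\Psi^*=Q_0+W,\qquad
Q_0=\hat\Psi^\mu\hat p_\mu+m\hat\Psi^*,\qquad
W=-i\Omega_{\rm o}(\hat\Psi)+\Omega_{\rm e}(\hat\Psi)\hat\Psi^* .
\label{defQ}
\end{equation}
Every term of $Q$ is odd in $\hat\Psi$. Moreover
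\begin{equation}
Q_0^2=\hat p^2+m^2,\qquad \jmath(\mathcal O^{-1})=\hat\Psi^*Q^{-1}.
\label{inverse}
\end{equation}
For the couplings \eqref{four}, $Q^2$ is the image under $\jmath$ of the second-order operator of
\cite{bcems}. The gain is that this operator now has an odd square root, which can serve as a
supercharge.

Under a variation of the backgrounds,
\begin{equation}
\delta\Gamma=\Tr\,\delta\Omega\,\mathcal O^{-1}=\Tr\,\delta W\,Q^{-1}
=\int_0^\infty dT\;\Tr\,\delta W\,Q\,\e^{-TQ^2}.
\label{variation}
\end{equation}
Cyclicity gives $\delta\,\Tr\e^{-TQ^2}=-2T\,\Tr\,\delta W\,Q\,\e^{-TQ^2}$. Up to a
field-independent constant, therefore,
\begin{equation}
\Gamma=-\frac12\int_0^\infty\frac{dT}{T}\,\Tr\e^{-TQ^2}.
\label{propertime}
\end{equation}

Since anomalies are involved, we specify the meaning of these steps. Take $m>0$ and
$W=\sum_{i=1}^N g_iW_i$, where $W_i$ carries momentum $k_i$. The $N$-point amplitude $\Gamma_N$
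is the coefficient of $g_1\cdots g_N$, so we may put $g_i^2=0$. Starting from momentum $p$, the
operator $Q^2$ then acts as a finite triangular matrix with diagonal entries
$(p+\sum_{i\in I}k_i)^2+m^2>0$, $I\subseteq\{1,\dots,N\}$. Hence
$Q^{-1}=\int_0^\infty dT\,Q\,\e^{-TQ^2}$ is an identity between integrands at fixed loop
momentum.

Dimensional regularisation is linear and shift invariant, and is computed by doing the Gaussian
momentum integral before the $T$ integral \cite{collins}. The latter converges when
$\mathrm{Re}\,D$ is low enough and is then continued in $D$. The cyclicity used above involves
only a shift in a Gaussian integral. No step anticommutes $\gamma_5$ with $\gamma^\mu$. Thus
\eqref{propertime} equals the sum of the first-order Feynman diagrams in the
't~Hooft--Veltman--Breitenlohner--Maison scheme \cite{hv}, including finite parts.

We will need the Weyl symbol $Q(X,P,\Psi)$, defined by symmetrising in $\hat x,\hat p$ and
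antisymmetrising in $\hat\Psi$. As an example, add to \eqref{four} a tensor coupling
$\frac12K_{ab}\gamma^a\gamma^b$ and a vielbein $e_a^\mu$. On spinors rescaled by $g^{1/4}$ the
kinetic operator is
$\frac12\gamma^a\{e_a^\mu,\partial_\mu\}+\frac14\omega_{[abc]}\gamma^a\gamma^b\gamma^c$, and
\eqref{defQ} gives
\begin{align}
Q={}&\Psi^ae_a^\mu(P_\mu+A_\mu)-\frac i4\omega_{abc}\Psi^a\Psi^b\Psi^c
-\frac1{3!}\varepsilon_{abcd}A_5^a\Psi^b\Psi^c\Psi^d\nonumber\\
&+\Bigl(m+\phi+\frac12K_{ab}\Psi^a\Psi^b+i\phi_5\Psi^1\Psi^2\Psi^3\Psi^4\Bigr)\Psi^* .
\label{symbol}
\end{align}
The fields $A,A_5,\phi,\phi_5,K$ may be matrices. Further derivative couplings add further
polynomials in $P$.

\section{Worldline representation in superspace}
\label{sec:wl}

\subsection{The action and its regularisation}

Let $z=(\tau,\theta)$, $\mathsf D=\partial_\theta-\theta\partial_\tau$ and
$\int d\theta\,\theta=1$. Grassmann derivatives act from the left. We use the superfields
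\begin{equation}
X^\mu=x^\mu+\sqrt2\,\theta\chi^\mu,\qquad
P^\mu=p^\mu+\sqrt2\,\theta\pi^\mu,\qquad
\Psi^M=\sqrt2\,\psi^M-\theta v^M .
\end{equation}
On $[0,T]$ the bosons $x,p,v$ are periodic and the fermions $\chi,\pi,\psi$ are antiperiodic. The
action is
\begin{equation}
S=\int_0^Td\tau\int d\theta\,\Bigl[\frac14\Psi^M\mathsf D\Psi^M+iP_\mu\mathsf DX^\mu
-iQ(X,P,\Psi)\Bigr].
\label{action}
\end{equation}
Its free part $S_0$, obtained for $Q=Q_0$, has the Lagrangian
\begin{align}
L_0={}&m^2+\frac14\dot x^2+\frac12\psi^M\dot\psi^M+\Bigl(p-\frac i2\dot x\Bigr)^2\nonumber\\
&+\frac14(v^\mu+2ip^\mu)^2+\frac14(v^*+2im)^2+2i\pi^\mu(\chi^\mu-\psi^\mu).
\label{L0}
\end{align}
The free path integral is normalised to $d\,\e^{-m^2T}(4\pi T)^{-D/2}\int d^Dx_0$, where $x_0$ is
the average position of the loop.

With $\tau_{12}=\tau_1-\tau_2$ and $\delta_{12}=\delta(\tau_{12})$, the usual Green's functions
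are
\begin{equation}
G_{12}=|\tau_{12}|-\frac{\tau_{12}^2}{T},\qquad G_{F12}=\mathrm{sgn}\,\tau_{12},\qquad
\dot G_{12}=G_{F12}-\frac{2\tau_{12}}{T}.
\end{equation}
From \eqref{L0} we have $\langle xx\rangle=-G$, $\langle\psi\psi\rangle=\frac12G_F$ and
$\langle\pi\chi\rangle=\frac i2\delta$, while the three completed squares give independent fields
with delta-function correlators. It follows that $\langle\Psi^*\rangle=2im\theta$ and that the
connected correlators are, with a factor $\delta^{\mu\nu}$ understood in the first six,
\begin{equation}
\begin{aligned}
\langle X(z_1)X(z_2)\rangle&=-G_{12}-\theta_1\theta_2G_{F12},&
\langle P(z_1)P(z_2)\rangle&=\frac1{2T},\\
\langle \Psi(z_1)X(z_2)\rangle&=\theta_1\dot G_{12}-\theta_2G_{F12},&
\langle \Psi(z_1)P(z_2)\rangle&=\frac{i\theta_1}{T},\\
\langle P(z_1)X(z_2)\rangle&=-\frac i2\Bigl(\hat G_{F12}-\frac{2\tau_{12}}T\Bigr),&
\langle \Psi(z_1)\Psi(z_2)\rangle&=\hat G_{F12}-\frac2T\theta_1\theta_2,\\
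\langle \Psi^*(z_1)\Psi^*(z_2)\rangle&=\hat G_{F12}.
\end{aligned}
\label{correlators}
\end{equation}
Here
\begin{equation}
\hat G_{F12}=G_{F12}+2\theta_1\theta_2\delta_{12}.
\label{supersign}
\end{equation}
Delta functions occur only in this combination, which is what will make counterterms unnecessary.

To regularise, choose any smooth, even function $\varrho\ge0$ with unit integral and support in
$[-\frac12,\frac12]$. In the interaction, convolve each superfield in $\tau$ with
$\varrho(\tau/\sigma)/\sigma$, and call the results $X_\sigma,P_\sigma,\Psi_\sigma$. Internal
matrices are ordered with the super step function \cite{at},
\begin{equation}
\hat\vartheta_{ij}=\vartheta(\tau_{ij})+\theta_i\theta_j\delta_{ij},\qquad
\hat{\mathcal P}\e^{\,i\int W}=\sum_{N\ge0}\,\prod_{a=1}^N
\Bigl(i\int_0^Td\tau_a\int d\theta_a\,W(z_a)\Bigr)\,
\hat\vartheta_{12}\cdots\hat\vartheta_{N-1,N},
\label{superorder}
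\end{equation}
where $\vartheta$ is the Heaviside function and each integral acts on everything to its right.
Our main result is that, at every order in $W$ and for every $\varrho$,
\begin{equation}
\boxed{\;\Gamma=-\frac12\int_0^\infty\frac{dT}{T}\,\lim_{\sigma\to0}
\int DX\,DP\,D\Psi\;\e^{-S_0}\;\tr\hat{\mathcal P}
\e^{\,i\int d\tau d\theta\,W(X_\sigma,P_\sigma,\Psi_\sigma)}\;}
\label{main}
\end{equation}
with $\tr$ the internal trace. We prove this by computing first the heat trace in
\eqref{propertime}, and then the path integral.

\subsection{Operator calculation of the heat trace}

Let Grassmann parameters anticommute with $\hat\Psi$. For any operator $B$ define
\begin{equation}
B(z)=U_0(z)^{-1}B\,U_0(z),\qquad U_0(z)=\e^{-\tau Q_0^2-i\theta Q_0},
\end{equation}
and write $B(\tau)$ for its value at $\theta=0$. Because $W$ is odd,
$W(z)=W(\tau)+i\theta\{Q_0,W(\tau)\}$. Therefore
\begin{equation}
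\begin{aligned}
i\int d\theta\,W(z)&=-\{Q_0,W(\tau)\},\\
\Bigl(i\int d\theta_1W(z_1)\Bigr)\Bigl(i\int d\theta_2W(z_2)\Bigr)\theta_1\theta_2
&=-W(\tau_1)W(\tau_2).
\end{aligned}
\label{twoids}
\end{equation}
Insert these operators in \eqref{superorder} and expand the factors $\hat\vartheta$. As
$\theta_a^2=0$, the delta functions join disjoint pairs of neighbours. By \eqref{twoids}, each
pair gives an insertion of $-W^2$ and each remaining vertex one of $-\{Q_0,W\}$. Every
time-ordered sequence of these two insertions arises exactly once. This is the Dyson series for
$Q^2=Q_0^2+\{Q_0,W\}+W^2$, so
\begin{equation}
\e^{-TQ^2}=\e^{-TQ_0^2}\;\hat{\mathcal P}\e^{\,i\int W(z)} .
\label{dyson}
\end{equation}

Now let leg $i$ have the symbol $t_i\,w_i(\Psi,P)\,\e^{ik_i\cdot X}$, where $t_i$ is an internal
matrix and $w_i$ is a polynomial that is odd in $\Psi$. Weyl ordering means that
\begin{equation}
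W_i=t_i\,w_i(\partial_{\zeta_i},\partial_{\lambda_i})\,
\exp\bigl(ik_i\cdot\hat x+\lambda_i\cdot\hat p+\zeta_i\cdot\hat\Psi\bigr)
\Big|_{\zeta_i=\lambda_i=0},
\label{generating}
\end{equation}
with $\zeta_i^M$ anticommuting. From here on dot products run over all $D+1$ values of $M$, with
$k_i^*=\lambda_i^*=0$ and $\hat p^*=m$. All the information on the type of leg $i$ is contained in
\begin{equation}
\I_i=i\int_0^Td\tau_i\int d\theta_i\;w_i(\partial_{\zeta_i},\partial_{\lambda_i})
\Big|_{\zeta_i=\lambda_i=0}.
\label{defI}
\end{equation}
These operations are Grassmann even, so they commute with each other.

The free evolution is
\begin{equation}
\hat x(z)=\hat x-2i\tau\hat p+\theta\hat\Psi,\qquad \hat p(z)=\hat p,\qquad
\hat\Psi(z)=\hat\Psi+2i\theta\hat p .
\end{equation}
It turns the exponent of \eqref{generating} into
\begin{equation}
E_i=ik_i\cdot\hat x+b_i\cdot\hat p+\xi_i\cdot\hat\Psi,\qquad
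b_i=2\tau_ik_i+\lambda_i+2i\zeta_i\theta_i,\qquad \xi_i=\zeta_i+i\theta_ik_i .
\end{equation}
The commutators of the $E_i$ are central,
\begin{equation}
\frac12[E_i,E_j]=\frac12(b_i\cdot k_j-b_j\cdot k_i)-\xi_i\cdot\xi_j=c_{ij}+r_{ij},
\end{equation}
where
\begin{align}
c_{ij}&=\frac12(\lambda_i\cdot k_j-\lambda_j\cdot k_i)-\zeta_i\cdot\zeta_j,\label{defc}\\
r_{ij}&=(\tau_{ij}+\theta_i\theta_j)\,k_i\cdot k_j
+i(\zeta_i\cdot k_j+\zeta_j\cdot k_i)(\theta_i-\theta_j).
\end{align}
Both $c_{ij}$ and $r_{ij}$ are antisymmetric in $i,j$. Writing $k,b,\xi$ for the sums over all
legs, we obtain
\begin{equation}
\e^{E_1}\cdots\e^{E_N}=\exp\Bigl[\sum_{i<j}(c_{ij}+r_{ij})\Bigr]\,
\e^{ik\cdot\hat x+b\cdot\hat p}\;\e^{\xi\cdot\hat\Psi}.
\label{bch}
\end{equation}

The last factor generates antisymmetrised products, so its trace is $d$. The orbital trace with
$\e^{-TQ_0^2}$ gives $(2\pi)^D\delta(k)$, which we suppress, times
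\begin{equation}
(4\pi T)^{-D/2}\exp\Bigl[-m^2T+\frac{b^\mu b^\mu}{4T}+mb^*\Bigr].
\end{equation}
In the ordered sector we may replace $r_{ij}$ by $G_{Fij}r_{ij}$. The value of $G_F$ at zero does
not matter here, since $\theta_i\theta_j\delta_{ij}r_{ij}=0$. Momentum conservation gives
$(\sum_i\tau_ik_i)^2=-\sum_{i<j}\tau_{ij}^2k_i\cdot k_j$ and
$\sum_j\tau_jk_j=-\sum_j\tau_{ij}k_j$. The terms
$\sum_{i<j}G_{Fij}r_{ij}+b^\mu b^\mu/4T+mb^*$ thus combine into
\begin{align}
\R={}&\sum_{i<j}(G_{ij}+\theta_i\theta_jG_{Fij})\,k_i\cdot k_j
+\sum_{i\ne j}\Bigl[i\zeta_i\cdot k_j\,(\theta_i\dot G_{ij}-\theta_jG_{Fij})
-\frac{\tau_{ij}}T\lambda_i\cdot k_j\Bigr]\nonumber\\
&+\frac{\beta^\mu\beta^\mu}{4T}+m\beta^*,\qquad\qquad
\beta=\sum_i(\lambda_i+2i\zeta_i\theta_i).
\label{defR}
\end{align}
This expression is symmetric in the legs. The coefficient of $g_1\cdots g_N$ in the heat trace is
\begin{equation}
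\Tr\e^{-TQ^2}\Big|_N=\frac{d\,\e^{-m^2T}}{(4\pi T)^{D/2}}\,J_N ,
\label{defJ}
\end{equation}
with
\begin{equation}
J_N=\I_1\cdots\I_N\;\e^{\R}\Bigl\{\tr(t_1\cdots t_N)\,
\hat\vartheta_{12}\cdots\hat\vartheta_{N-1,N}\,\e^{\sum_{i<j}c_{ij}}+\text{perm.}\Bigr\}.
\label{ordered}
\end{equation}
The sum runs over all $N!$ orderings.

\subsection{Absence of counterterms}

We now evaluate the same coefficient of the path integral in \eqref{main}. Smearing convolves
each correlator \eqref{correlators} with an even function $\rho_\sigma\ge0$ of unit integral,
supported in $[-\sigma,\sigma]$. Put $s(\tau)=2\int_0^\tau\rho_\sigma$, so that $s(0)=0$ and
$s(\sigma)=1$. For $|\tau|<T-\sigma$ the effect is
\begin{equation}
G_F\to s,\qquad 2\delta\to\dot s,\qquad \dot G\to s-\frac{2\tau}T,\qquad G\to G+O(\sigma).
\end{equation}
Let $\R_\sigma$ be \eqref{defR} with these replacements. Wick's theorem gives
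\begin{equation}
\Bigl\langle\prod_i\e^{(ik_i\cdot X_\sigma+\lambda_i\cdot P_\sigma
+\zeta_i\cdot\Psi_\sigma)(z_i)}\Bigr\rangle
=\e^{\R_\sigma+O(\sigma)}\prod_{i<j}
\Bigl(1+\theta_i\theta_j\frac{\partial}{\partial\tau_{ij}}\Bigr)\e^{s(\tau_{ij})c_{ij}},
\label{wick}
\end{equation}
where each derivative acts only on its own factor. The $O(\sigma)$ term comes from the
self-contraction of $X_\sigma$. We must multiply \eqref{wick} by
$\hat\vartheta_{12}\cdots\hat\vartheta_{N-1,N}$ and apply $\I_1\cdots\I_N$, which select finitely
many Taylor coefficients in $\zeta$ and $\lambda$.

There are two kinds of factor that are not bounded uniformly in $\sigma$. One is
$\theta_i\theta_j\delta_{ij}$, from the ordering. The other is $\theta_i\theta_j\dot s(\tau_{ij})$,
from the correlators, together with its images near $\tau_{ij}=\pm T$. We call either a
\emph{link} between $i$ and $j$. Since each $\theta_i$ occurs at most once, the links in any term
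join disjoint pairs, and each has a bounded integral over the relative time of its pair.

Regard each linked pair, and each unlinked vertex, as a cluster. After integration over the
relative times, the integrand is a uniformly bounded function of the cluster positions.
Configurations in which two clusters come within $2\sigma$ of each other, or a cluster comes
within $2\sigma$ of the point $0\equiv T$, therefore contribute $O(\sigma)$. This disposes of the
images, and of all collisions of three or more vertices.

In the remaining configurations, linked vertices are neighbours in the ordering, and
$s(\tau_{ij})=1$ for every unlinked $i<j$. Consider a linked pair. The terms of $\R_\sigma$ that
contain $s(\tau_{ij})$ also contain $\theta_i$ or $\theta_j$, so the link annihilates them. In the
other terms we may set $\tau_i=\tau_j$ with an error $O(\sigma)$. The two kinds of link then add
up to
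\begin{equation}
\theta_i\theta_j\Bigl[\e^{s(0)c_{ij}}
+\int_0^\sigma d\tau\,\frac{d}{d\tau}\e^{s(\tau)c_{ij}}\Bigr]
=\theta_i\theta_j\,\e^{c_{ij}} .
\label{key}
\end{equation}
This is exactly the contact term of \eqref{ordered}, and it does not depend on $\varrho$. The
regularised path integral thus equals \eqref{defJ} up to $O(\sigma)$. Together with
\eqref{propertime}, this proves \eqref{main}.

The factor $\e^{c_{ij}}$ is the kernel that multiplies Weyl symbols. Equation \eqref{key} says
that the collision of two vertices converts the classical product of their symbols into the
operator product. The ordering terms that Time Slicing supplies as counterterms are generated here
by the regularised correlators themselves.

\subsection{Worldline Lagrangian in components}

If $W$ does not depend on $P$, the integral over $P$ imposes $\Psi^\mu=\mathsf DX^\mu$. Setting
$v^*=h-2im$ and integrating over $\theta$, we obtain the weight
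$\tr\mathcal P\exp(-\int d\tau L)$, with ordinary ordering of the internal matrices and
\begin{align}
L&=m^2+\frac14\dot x^2+\frac14h^2+\frac12\psi^M\dot\psi^M+L_{\rm int},\nonumber\\
L_{\rm int}&=\Bigl[i\dot x^\mu\frac{\partial W}{\partial\Psi^\mu}
+(2m+ih)\frac{\partial W}{\partial\Psi^*}-i\Psi^\mu\partial_\mu W+W^2\Bigr]_{\Psi=\sqrt2\psi}.
\label{Lgeneral}
\end{align}
All fields in $L_{\rm int}$ are smeared, including the auxiliary field $h$. The term $W^2$ comes
from the delta function in $\hat\vartheta$. For $W=\Psi^\mu A_\mu$ it supplies the commutator in
the non-abelian field strength.

For abelian fields $W^2=0$ and the ordering disappears. With
\begin{equation}
\Upsilon=4\psi^1\psi^2\psi^3\psi^4,\qquad \Phi=\phi+i\phi_5\Upsilon ,
\end{equation}
the four-dimensional backgrounds \eqref{four} give
\begin{align}
L_{\rm int}={}&i\dot x^\mu A_\mu-i\psi^\mu F_{\mu\nu}\psi^\nu
-i\varepsilon_{\mu\alpha\beta\gamma}A_5^\mu\dot x^\alpha\psi^\beta\psi^\gamma
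+i\Upsilon\,\partial_\mu A_5^\mu\nonumber\\
&+(2m+ih)\Phi-i\psi^*\dot x^\mu\frac{\partial\Phi}{\partial\psi^\mu}
-2i\psi^\mu\psi^*\partial_\mu\Phi .
\label{Lfour}
\end{align}
This takes the place of the total Lagrangian of \cite{bcems}. It is Grassmann even and linear in
all four backgrounds.

For any abelian $W$, the integrand at finite $\sigma$ is smooth, periodic in each $\tau_i$, and
depends only on time differences. One may therefore fix the position of a vertex and integrate by
parts before removing the regulator.

\section{Amplitudes and master formulas}
\label{sec:amp}

\subsection{The closed loop}

By \eqref{propertime} and \eqref{defJ}, the one-loop amplitudes are
\begin{equation}
\Gamma_N=-\frac d2\int_0^\infty\frac{dT}T\,\frac{\e^{-m^2T}}{(4\pi T)^{D/2}}\,J_N .
\label{GammaN}
\end{equation}
With $J_N$ given by \eqref{ordered}, this is the non-abelian master formula. A term of $W$ that is
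nonlinear in the fields, such as the spin connection, is treated as one vertex carrying several
external particles.

For abelian couplings we set $t_i=1$ and sum over the orderings. Fix a set of disjoint pairs joined
by delta functions, and generic values of the remaining times. The ordering is then determined
except within each pair. Two legs that are not joined contribute $\e^{G_{Fij}c_{ij}}$. The two
orders within a pair contribute $\theta_i\theta_j\delta_{ij}(\e^{c_{ij}}-\e^{-c_{ij}})$. The sum
over all sets of pairs is therefore
$\prod_{i<j}(\e^{G_{Fij}c_{ij}}+2\theta_i\theta_j\delta_{ij}\sinh c_{ij})$, and
\begin{equation}
\boxed{\;J_N=\I_1\cdots\I_N\;\e^{\R}\prod_{i<j}
\bigl(\cosh c_{ij}+\hat G_{Fij}\sinh c_{ij}\bigr)\;}
\label{master}
\end{equation}
with $\hat G_F$, $\I_i$, $c_{ij}$ and $\R$ defined in \eqref{supersign}, \eqref{defI},
\eqref{defc} and \eqref{defR}. The same integrand serves for all couplings and both parities. No
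delta function multiplies a sign function of the same argument.

An unregularised Wick contraction would have given $\exp(\hat G_{Fij}c_{ij})$. The whole effect of
the regularisation is thus summarised by one rule:
\begin{equation}
\text{set }\ \hat G_{Fij}^2=1\ \text{ before expanding in }\theta_i\theta_j .
\label{rule}
\end{equation}
In components this reads $\delta\,G_F^{2n}=\delta/(2n+1)$ and $\delta\,G_F^{2n+1}=0$, where the
sign functions inside $\dot G$ are counted as well. For photons, $w_i=\varepsilon_i\cdot\Psi$, only
the first power of each $c_{ij}$ contributes, and \eqref{master} becomes the known superfield
formula of spinor QED \cite{review}.

\subsection{The open line}

The dressed propagator follows from \eqref{inverse} and
\begin{equation}
Q^{-1}=i\int_0^\infty dT\int d\theta_0\,(1-i\theta_0Q)\,\e^{-TQ^2}.
\end{equation}
Let $z_0=(T,\theta_0)$. By \eqref{dyson}, the integrand equals
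$U_0(z_0)\,[1-i\theta_0W(T)]\,\hat{\mathcal P}\e^{\,i\int W(z)}$. Since
\begin{equation}
i\int d\theta_1W(z_1)\,\theta_0\theta_1=-i\theta_0W(\tau_1),
\end{equation}
the square bracket is reproduced by one more factor $\hat\vartheta_{01}$, whose delta function at
$\tau_1=T$ counts with full weight. We now use \eqref{bch} and
\begin{equation}
\langle p'|\e^{ik\cdot\hat x+b\cdot\hat p}|p\rangle
=(2\pi)^D\delta(p'-p-k)\,\e^{\frac12b\cdot(p+p')},\qquad p^*=p'^*=m .
\end{equation}
Suppressing the momentum delta function, we find
\begin{align}
\langle p'|Q^{-1}|p\rangle\Big|_N={}&i\int_0^\infty dT\,\e^{-T(p'^\mu p'^\mu+m^2)}
\int d\theta_0\,(1-i\theta_0\,p'\cdot\hat\Psi)\;\I_1\cdots\I_N\,
\e^{\frac12b\cdot(p+p')+\xi\cdot\hat\Psi}\nonumber\\
&\times\Bigl\{t_1\cdots t_N\,\hat\vartheta_{01}\hat\vartheta_{12}\cdots\hat\vartheta_{N-1,N}\,
\e^{\sum_{i<j}(c_{ij}+r_{ij})}+\text{perm.}\Bigr\}.
\label{line}
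\end{align}
Multiplying by $\hat\Psi^*$ on the left and applying $\jmath^{-1}$ gives the off-shell Dirac
propagator with $N$ arbitrary insertions. Master formulas for the propagator dressed with photons
were obtained in \cite{openline}, and path integrals for propagators with Standard Model couplings
were considered in \cite{bhattacharya}.

\section{Some parity-even amplitudes}
\label{sec-even-alias}\label{sec:even}

\subsection{The two-point function}

Take $k_1=-k_2=k$ and omit the subscripts $12$. The last two terms of \eqref{defR} arise from
averaging $\e^{\beta\cdot q}$ over a Gaussian vector with
$\overline{q^\mu q^\nu}=\delta^{\mu\nu}/2T$ and $q^*=m$. With $\ell=q-\frac12\dot Gk$ and
$\lambda=\lambda_1+\lambda_2$, the exponent $\R+G_Fc$ is then replaced by
\begin{equation}
-k^2(G+\theta_1\theta_2G_F)+\lambda\cdot\ell-G_F\zeta_1\cdot\zeta_2
+i\zeta_1\cdot(2\theta_1\ell+\theta_2G_Fk)+i\zeta_2\cdot(2\theta_2\ell+\theta_1G_Fk).
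\end{equation}
If $w_1$ and $w_2$ have the same degree in $\Psi$, only terms with equally many $\zeta_1$ and
$\zeta_2$ contribute. Extracting $\theta_1\theta_2$ from \eqref{master} gives
\begin{align}
J_2=-\int d\tau_1d\tau_2\,\e^{-k^2G}\,w_1w_2\Bigl\{&
\bigl[4(\zeta_1\cdot\ell)(\zeta_2\cdot\ell)-(\zeta_1\cdot k)(\zeta_2\cdot k)-G_Fk^2\bigr]
\e^{\lambda\cdot\ell-G_F\zeta_1\cdot\zeta_2}\nonumber\\
&+2\delta\,\e^{\lambda\cdot q}\sinh c\Bigr\},
\label{J2}
\end{align}
where the $w_i$ act as in \eqref{defI} and the average over $q$ is understood.

\subsection{Yukawa, vector, tensor and axialvector self energies}

Let $w_1=w_2=w$ be a monomial with $n$ factors $\Psi^\mu$ and $n_*\in\{0,1\}$ factors $\Psi^*$.
Denote its Clifford square by $\eta$, and the projection of $k$ on its $n$ directions by $k_w$. The
five Dirac structures are
\begin{center}
\begin{tabular}{c|ccccc}
$\Omega$ & $1$ & $i\gamma^1$ & $\gamma^1\gamma^2$ & $i\gamma_5\gamma^1$ & $i\gamma_5$\\ \hline
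$w$ & $\Psi^*$ & $\Psi^1$ & $\Psi^1\Psi^2\Psi^*$ & $-\Psi^2\Psi^3\Psi^4$
 & $i\Psi^1\Psi^2\Psi^3\Psi^4\Psi^*$\\
$(\eta,n,n_*)$ & $(1,0,1)$ & $(1,1,0)$ & $(-1,2,1)$ & $(-1,3,0)$ & $(-1,4,1)$
\end{tabular}
\end{center}
The operator $w_1w_2$ sends $\e^{-G_F\zeta_1\cdot\zeta_2}$ to $\eta G_F$, and $\sinh c$ to $\eta$.
It sends $\zeta_1^M\zeta_2^N\e^{-G_F\zeta_1\cdot\zeta_2}$ to $-\eta$ if $M=N$ occurs in $w$, and to
zero otherwise. Hence
\begin{align}
J_2&=\eta\int d\tau_1d\tau_2\,\e^{-k^2G}
\Bigl[\frac{2n}T-2\delta+k^2-(1-\dot G^2)k_w^2+4n_*m^2\Bigr]\label{selfa}\\
&=\eta\int d\tau_1d\tau_2\,\e^{-k^2G}
\Bigl[\frac{2(n-1)}T+(1-\dot G^2)(k^2-k_w^2)+4n_*m^2\Bigr].\label{selfb}
\end{align}
In the second line $\ddot G=2\delta-2/T$ has been integrated by parts.

For the vector, \eqref{selfb} is the usual transverse vacuum polarisation. For the scalar,
\eqref{selfa} is the result of \cite{bcems}. For the axialvector and the pseudoscalar,
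\eqref{selfa} and \eqref{selfb} respectively are the results of \cite{bcems}, except that the term
$2(D-1)/T$ found there is replaced by $6/T$.

This is the expected difference between an anticommuting $\gamma_5$ and that of 't~Hooft and
Veltman. For instance, the numerators of the pseudoscalar Feynman diagram in the two schemes differ
by $-8p_\perp^2$, where $p_\perp$ is the $(D-4)$-dimensional part of the loop momentum. Its Gaussian
average is $-4(D-4)/T$, which equals $2\,[6-2(D-1)]/T$ as required by \eqref{GammaN} with $d=4$. In
these two cases the delta function in \eqref{selfa} comes from the $c^3$ and $c^5$ terms of
$\sinh c$, so they test the rule \eqref{rule}.

\subsection{A gravitational heat-kernel coefficient}

To test derivative couplings, take $e_a^\mu=(1+u)\delta_a^\mu$. Then $\omega_{[abc]}=0$ and
$W=u\,\Psi^\mu P_\mu$. Equation \eqref{J2} becomes
\begin{equation}
J_2=\int d\tau_1d\tau_2\,\e^{-k^2G}\Bigl[4(\ell^2)^2-(\ell\cdot k)^2+k^2\ell^2
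-2\delta\Bigl(q^2+\frac{k^2}4\Bigr)\Bigr],
\end{equation}
where all vectors are now $D$-dimensional. To order $k^2$, the average of the square bracket is
\begin{equation}
\frac{D(D+2)}{T^2}+\frac{k^2}T\Bigl[(D+2)\dot G^2+\frac{D-1}2\Bigr]
-\delta\Bigl(\frac DT+\frac{k^2}2\Bigr).
\end{equation}
The mean values of $G$ and $\dot G^2$ on the loop are $T/6$ and $1/3$, so
\begin{align}
J_2&=D(D+1)+Tk^2\Bigl[-\frac{D(D+2)}6+\frac{D+2}3+\frac{D-1}2-\frac12\Bigr]+O(k^4)\nonumber\\
&=D(D+1)-\frac{(D-1)(D-2)}6\,Tk^2+O(k^4).
\label{gravity}
\end{align}
With the prefactor of \eqref{defJ} removed, the heat trace of the squared Dirac operator is known
to be $\int\sqrt g\,(1-TR/12+\dots)$ \cite{vassilevich}. Here $\sqrt g=(1+u)^{-D}$ and
$\int\sqrt g\,R=(D-1)(D-2)\int(\partial u)^2+O(u^3)$, which reproduces \eqref{gravity}. The term
$-\frac12$ comes from the $c^3$ term of $\sinh c$. No measure ghosts were needed.

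\section{Some parity-odd amplitudes}
\label{sec:odd}

Here the component form \eqref{Lfour} is convenient. The fermions remain antiperiodic, and the
Levi-Civita tensor is supplied by the vertices. The photon vertex is
$-(i\varepsilon_i\cdot\dot x+\psi\cdot f_i\cdot\psi)\,\e^{ik_i\cdot x}$, with
$f_i^{\mu\nu}=k_i^\mu\varepsilon_i^\nu-\varepsilon_i^\mu k_i^\nu$. We abbreviate
\begin{equation}
\mathcal F=\varepsilon_{\alpha\beta\gamma\delta}f_1^{\alpha\beta}f_2^{\gamma\delta},\qquad
\int_\triangle=\int_0^\infty\frac{dT}T\frac{\e^{-m^2T}}{(4\pi T)^2}
\int_0^T d\tau_1d\tau_2d\tau_3\;\e^{\sum_{i<j}G_{ij}k_i\cdot k_j}.
\end{equation}

\subsection{Pseudoscalar--vector--vector amplitude}

With only one pseudoscalar leg, the terms containing $h$ or $\psi^*$ have no partner. Its vertex
reduces to $-2im\Upsilon\,\e^{ik_3\cdot x}$. Since
\begin{equation}
\bigl\langle\Upsilon(\tau_3)\,(\psi\cdot f_1\cdot\psi)(\tau_1)\,(\psi\cdot f_2\cdot\psi)(\tau_2)
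\bigr\rangle=\frac14\mathcal F ,
\label{upsilon}
\end{equation}
we get $\Gamma_3=im\mathcal F\int_\triangle1$, in agreement with \cite{bcems}.

\subsection{Vector--vector--axialvector amplitude and chiral anomaly}

For the divergence of the axial current we put $A_5=ik_3\,\e^{ik_3\cdot x}$. The vertex is
\begin{equation}
\bigl(ik_3^2\,\Upsilon-\varepsilon_{\mu\alpha\beta\gamma}k_3^\mu\dot x^\alpha\psi^\beta\psi^\gamma
\bigr)\e^{ik_3\cdot x}.
\end{equation}
There are three types of contribution, which we give in units of $i\mathcal F/4$.
\begin{itemize}
\item The first term gives $k_3^2$, by \eqref{upsilon}.
\item The second term can form a fermionic triangle with the two spin terms, while
$\dot x\to-i\sum_j\dot G_{3j}k_j$. Only the part proportional to
$(k_1\cdot k_2)\,\varepsilon_1\wedge\varepsilon_2$ survives the Levi-Civita tensor. It gives
$-G_{F12}G_{F23}G_{F31}(\dot G_{13}-\dot G_{23})\,k_1\cdot k_2$.
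\item Its two fermions can be contracted with the spin term of one photon, and $\dot x$ with the
orbital term of the other. This gives $-\ddot G_{13}-\ddot G_{23}$.
\end{itemize}
Altogether,
\begin{equation}
\Gamma_3=-\frac i2\mathcal F\int_\triangle
\Bigl[k_3^2-G_{F12}G_{F23}G_{F31}(\dot G_{13}-\dot G_{23})\,k_1\cdot k_2
-\ddot G_{13}-\ddot G_{23}\Bigr].
\end{equation}
As $-G_{F12}G_{F23}G_{F31}=\dot G_{12}+\dot G_{23}+\dot G_{31}$, this is term by term the integral
obtained with periodic fermions in \cite{bcems}, where it is shown to yield the anomalous PCAC
relation.

\subsection{Five pseudoscalars}

On one amplitude we differ from \cite{bcems}. Section 7.2 of that paper gives a non-zero multiple
of $\varepsilon_{\alpha\beta\gamma\delta}k_1^\alpha k_2^\beta k_3^\gamma k_4^\delta$ as the
low-energy limit of the amplitude with five identical pseudoscalars. This structure is odd under
$k_1\leftrightarrow k_2$, whereas \eqref{master} is manifestly Bose symmetric. Its coefficient must
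therefore vanish for a single field $\phi_5$. It can appear for matrix-valued fields, multiplied
by the antisymmetrised trace of $t_1,\dots,t_5$, as in the Wess--Zumino--Witten vertex.

\section{Conclusions and Outlook}
\label{sec:conc}

The path integral \eqref{main} represents the complete one-loop effective action of a Dirac
multiplet with arbitrary local bilinear couplings. It rests on two facts. The non-Hermitian
second-order operator of the unified approach is the square of an odd operator. In the resulting
superspace action every delta function carries a factor $\theta_i\theta_j$, so that only collisions
of two vertices matter, and these integrate to the operator product. Counterterms, spin ordering
and changes of boundary conditions are then unnecessary, and the Wick contractions can be done in
closed form.

Like those of \cite{bcems}, these results are perturbative in the backgrounds. The metric is
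expanded about flat space, and mass splittings are included in $\phi$. The operator $Q^2$ remains
non-Hermitian, and we make no claim about convergence of the $T$ integral in strong fields. The
axialvector and pseudoscalar vertices have higher degree in the fermions than those of
\cite{bcems}. Space-time ultraviolet divergences must still be renormalised, including the finite
terms that restore non-anomalous chiral Ward identities in the 't~Hooft--Veltman scheme.

Two extensions seem natural. In a constant electromagnetic field the free Heisenberg equations are
still linear, so the method of Section~\ref{sec:wl} should allow such a field to be treated
exactly. Also, since the master formulas hold off shell and in an algebraically consistent
$\gamma_5$ scheme, their legs can be sewn together to construct multiloop integrands for chiral
theories.

\appendix
\section{Counterterms for a general product rule}

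In this appendix we use the conventions of \cite{bcems}. Their Hamiltonian is
$(\hat p+\mathfrak A)^2+\mathfrak a$, with
\begin{equation}
\mathfrak A_\mu=A_\mu+\gamma_{\mu\nu}\gamma_5A_5^\nu+i\gamma_\mu\gamma_5\phi_5 .
\end{equation}
It is represented by a path-ordered integral with Lagrangian
\begin{equation}
\frac14\dot x^2+\frac12\psi\cdot\dot\psi+i\dot x\cdot\mathfrak A+\mathfrak a+V ,
\end{equation}
where $V$ is the counterterm. The symbol $\hat\gamma_5$ anticommutes with $\psi$ and squares to
one. The only delta function is that in $\langle\dot x\dot x\rangle$. A rule for its products with
the fermionic correlators is a choice of numbers
\begin{equation}
\nu_n=\int_{\tau\ge0}d\tau\;2\delta(\tau)\,\mathrm{sgn}^n(\tau),\qquad\nu_0=1 ,
\end{equation}
to be used for both periodic and antiperiodic fermions. Time Slicing has $\nu_n=0$ for $n\ge1$.
The naive rule has $\nu_n=1$.

First omit the delta functions. The correlators of $\frac i2\dot x$ are then those of $p$, and
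$2p\cdot\mathfrak A$ is the Weyl symbol of $\{\hat p^\mu,\mathfrak A_\mu\}$. By \eqref{bch} with
$\theta_i=0$, the Wick expansion is the Dyson series for
$\hat p^2+\{\hat p^\mu,\mathfrak A_\mu\}+\mathfrak a+V$.

This also holds when one $\gamma_5$ is left over. The trace of $\gamma_5\e^{\xi\cdot\hat\Psi}$ is
the zero-mode integral, a Grassmann delta function in $\xi=\sum_i\zeta_i$. It annihilates
$\sum_{i<j}\tau_{ij}\zeta_i\cdot\zeta_j=(\sum_i\tau_i\zeta_i)\cdot\xi$, so $G_F$ may be replaced by
the periodic correlator $\dot G$.

Now restore the delta functions. Each vertex contains at most one $\dot x$, so they join disjoint
pairs. Let $(\mathfrak A^2)_n$ be the part of the product $\mathfrak A_\mu\mathfrak A^\mu$ in which
$n$ gamma matrices of one factor are contracted with the other. A joined pair acts as one more term
$\sum_n\nu_n(\mathfrak A^2)_n$ in the Hamiltonian. The required term is
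$\mathfrak A^2=\sum_n(\mathfrak A^2)_n$. The path integral is therefore exact to all orders if
$V=\sum_n(1-\nu_n)(\mathfrak A^2)_n$.

The identities $\gamma_\mu\gamma^\mu=-D$ and
$\gamma^\mu\gamma_{\mu\nu}=-\gamma_{\mu\nu}\gamma^\mu=-(D-1)\gamma_\nu$ each involve one
contraction, while $\gamma_{\mu\nu}\gamma^{\mu}{}_{\rho}A_5^\nu A_5^\rho=-(D-1)A_5^2$ involves two.
With $\gamma^\mu=-i\sqrt2\,\psi^\mu$ they give
\begin{equation}
V=-(1-\nu_1)\bigl[D\phi_5^2+2\sqrt2(D-1)\phi_5\,\psi\cdot A_5\bigr]-(1-\nu_2)(D-1)A_5^2 .
\label{Vgen}
\end{equation}
For $\nu_1=\nu_2=0$ this is the counterterm of \cite{bcems}. For the naive rule it vanishes. The
naive rule without counterterms is thus equivalent to Time Slicing with counterterms at every
order and for all four couplings. In the vector--axialvector case of \cite{ms,dms}, only
$\delta\,\mathrm{sgn}^2=\delta$ is needed.

Finally, in Time Slicing the total potential is
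\begin{equation}
\mathfrak a+V=(\mathfrak a+\mathfrak A^2)-(\mathfrak A^2)_0 .
\end{equation}
Apart from $m^2$, the first bracket is the momentum-independent part of the Weyl symbol of the
product of the two first-order Dirac operators. In that product every gamma matrix is contracted
with a field or a derivative, so $\delta^\mu_\mu$ cannot arise. The last term involves no
contraction of gamma matrices, so it cannot produce $\delta^\mu_\mu$ either. This explains why all
explicit dependence on $D$ cancels in the total Lagrangian of \cite{bcems}: it was introduced only
by completing the square.

\begin{thebibliography}{99}
\bibitem{feynman} R.P. Feynman, Phys. Rev. 80 (1950) 440; Phys. Rev. 84 (1951) 108.
\bibitem{bk} Z. Bern and D.A. Kosower, Nucl. Phys. B 379 (1992) 451.
\bibitem{strassler} M.J. Strassler, Nucl. Phys. B 385 (1992) 145.
\bibitem{review} C. Schubert, Phys. Rept. 355 (2001) 73, hep-th/0101036.
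\bibitem{bcems} F. Bastianelli, O. Corradini, J.P. Edwards, D.G.C. McKeon and C. Schubert,
\emph{Unified worldline treatment of Yukawa and axial couplings}, JHEP 11 (2024) 152,
arXiv:2406.19988.
\bibitem{mnss} M. Mondrag\'on, L. Nellen, M.G. Schmidt and C. Schubert, Phys. Lett. B 351 (1995)
200, hep-th/9502125; Phys. Lett. B 366 (1996) 212, hep-th/9510036.
\bibitem{dg} E. D'Hoker and D.G. Gagn\'e, Nucl. Phys. B 467 (1996) 272, hep-th/9508131;
Nucl. Phys. B 467 (1996) 297, hep-th/9512080.
\bibitem{ms} D.G.C. McKeon and C. Schubert, Phys. Lett. B 440 (1998) 101.
\bibitem{dms} F.A. Dilkes, D.G.C. McKeon and C. Schubert, JHEP 03 (1999) 022.
\bibitem{spinning} L. Brink, P. Di Vecchia and P. Howe, Nucl. Phys. B 118 (1977) 76;
F.A. Berezin and M.S. Marinov, Ann. Phys. 104 (1977) 336.
\bibitem{pw} K. Peeters and A. Waldron, JHEP 02 (1999) 024.
\bibitem{at} O.D. Andreev and A.A. Tseytlin, Phys. Lett. B 207 (1988) 157.
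\bibitem{fg} E.S. Fradkin and D.M. Gitman, Phys. Rev. D 44 (1991) 3230.
\bibitem{bbd} I.A. Batalin, K. Bering and P.H. Damgaard, \emph{Superfield quantization},
hep-th/9708140.
\bibitem{bjm} X. Bekaert, E. Joung and J. Mourad, JHEP 02 (2011) 048, arXiv:1012.2103.
\bibitem{bonezzi} R. Bonezzi, \emph{Induced action for conformal higher spins from worldline path
integrals}, arXiv:1709.00850.
\bibitem{bonora} L. Bonora et al., \emph{Worldline quantization of field theory, effective actions
and $L_\infty$ structure}, arXiv:1802.02968.
\bibitem{kim} J.-H. Kim, \emph{Worldline formalism in phase space}, arXiv:2509.06058.
\bibitem{bcz} F. Bastianelli, O. Corradini and A. Zirotti, Phys. Rev. D 67 (2003) 104009,
hep-th/0211134.
\bibitem{bf} R. Bonezzi and M. Falconi, \emph{Mode regularization for $N=1,2$ SUSY sigma model},
arXiv:0807.2276.
\bibitem{collins} J.C. Collins, \emph{Renormalization}, Cambridge University Press, 1984,
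Chapter 4.
\bibitem{hv} G. 't Hooft and M. Veltman, Nucl. Phys. B 44 (1972) 189;
P. Breitenlohner and D. Maison, Commun. Math. Phys. 52 (1977) 11.
\bibitem{openline} N. Ahmadiniaz, V.M. Banda Guzm\'an, F. Bastianelli, O. Corradini, J.P. Edwards
and C. Schubert, arXiv:2004.01391 and arXiv:2107.00199;
O. Corradini and G. Degli Esposti, arXiv:2008.03114.
\bibitem{bhattacharya} S. Bhattacharya, \emph{Worldline path-integral representations for Standard
Model propagators and effective actions}, Adv. High Energy Phys. (2017).
\bibitem{vassilevich} D.V. Vassilevich, Phys. Rept. 388 (2003) 279.
\end{thebibliography}

\end{document}
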